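\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\rd}{\mathbb R^d}
\newcommand{\E}{\mathbf E}
\newcommand{\pr}{\mathbf P}
\newcommand{\ball}{\mathbb B}
\newcommand{\tb}{\tau^{\mathrm{bm}}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Random walks in cones: a short proof]{Random walks in cones:\\ a short proof of the exit time asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Denisov and Wachtel on the exit time of a centred random walk from a cone, under the original moment assumptions. The killed walk is compared with killed Brownian motion on dyadic time intervals by means of Taylor's formula. This gives one inequality, which yields both the harmonic function and the tail asymptotics. No strong approximation, large deviation bound, Green function estimate or prior bound on the exit time of the walk is used. The proof applies to starlike cones without any smoothness or convexity.
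\end{abstract}

\maketitle

\section{Introduction, main result and discussion}

\subsection{Motivation}
The probability that a random walk stays in a cone for a long time is a basic quantity in the study of nonintersecting paths and in lattice path enumeration. For Brownian motion its asymptotics were found by DeBlassie \cite{DeB} and by Ba\~nuelos and Smits \cite{BS}. For random walks, McConnell \cite{MC} determined which moments of the exit time are finite, and Varopoulos \cite{V99} obtained two-sided bounds when the steps are bounded.

The exact asymptotics are the main result of Denisov and Wachtel \cite[Theorem 1]{DW15}. Their proof has two stages. A harmonic function for the killed walk is constructed first, using McConnell's theorem and a concentration inequality. The walk is then stopped when it gets deep into the cone, and from there it is replaced by Brownian motion. This stage uses a strong approximation theorem, Fuk--Nagaev inequalities and lower bounds for the Brownian harmonic function near the boundary.

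Later proofs keep the two stages. The paper \cite{DW19} gives two other constructions of the harmonic function, valid in convex cones and in starlike $C^2$ cones, and takes the second stage from \cite{DW15}. In \cite{DW24} the first stage rests on a supermartingale built from the Green function of the cone. Denisov and Zhang \cite{DZ} extend that construction to Markov chains. They also replace the strong approximation by the functional central limit theorem and large deviation bounds for martingales. The papers \cite{DW24,DZ} weaken the moment assumption, but require a two-sided boundary estimate which general convex cones do not satisfy.

The aim of this note is to prove the whole of \cite[Theorem 1]{DW15} in a single stage.

\subsection{Notation and assumptions}
We follow the notation of \cite{DW15}. Let $S(n)$ be the sum of $n$ independent copies of a random vector $X$ in $\rd$, and let $B(t)$ be a standard Brownian motion. Let $K=\{r\sigma:r>0,\ \sigma\in\Sigma\}$, where $\Sigma$ is a proper open connected subset of the unit sphere, regular for the Dirichlet problem. Put
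\[
\tau_x=\inf\{n\ge1:x+S(n)\notin K\},\qquad
\tb_x=\inf\{t\ge0:x+B(t)\notin K\}.
\]
Let $m_1>0$ be the first Dirichlet eigenfunction of $\Sigma$, and let $p>0$ be the exponent for which $u(x)=|x|^pm_1(x/|x|)$ is harmonic in $K$. For $d=1$ take $K=(0,\infty)$, $u(x)=x$ and $p=1$. By \cite{DeB,BS} there is $\varkappa=\varkappa(K)>0$ such that, for each fixed $x\in K$,
\begin{equation}\label{BS}
\lim_{t\to\infty}t^{p/2}\,\pr(\tb_x>t)=\varkappa u(x).
\end{equation}
The following assumptions are in force throughout.
\begin{itemize}
\item \emph{Geometry.} $K$ is starlike: $x_0+K\subset K$ and $\dist(x_0+K,\partial K)>0$ for some $x_0\in\Sigma$. A convex cone has this property, since it is open and $K+K\subset K$.
\item \emph{Normalization.} $X$ has mean zero and identity covariance matrix.
\item \emph{Moments.} $\E|X|^\alpha<\infty$ for some $\alpha$ with $\alpha>2$ and $\alpha\ge p$.
\end{itemize}
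We put $\delta=\min(1,\alpha-2)$ and write $\ball(y,r)$ for an open ball. The symbol $D^j$ stands for any spatial derivative of order $j$. Unless stated otherwise, constants $C$ depend only on the cone, on $\alpha$ and on the law of $X$.

\subsection{Tail distribution of $\tau_x$}
Let $D_{R,\gamma}$ be the set of $y\in K$ with $|y|\ge R$ and $\dist(y,\partial K)\ge\gamma|y|$. A point $x\in K$ belongs to $K_+$ if, for some $\gamma>0$ and every $R>0$, there is $n$ with $\pr(x+S(n)\in D_{R,\gamma},\,\tau_x>n)>0$.

In \cite{DW15} the harmonic function is defined by a formula which needs one more hypothesis. Put $K^\varepsilon=\bigcup_{y\in K}\ball(y,\varepsilon|y|)$. Call $u$ \emph{extendable} if, for some $\varepsilon>0$, it extends to a homogeneous harmonic function on $K^{4\varepsilon}$. In that case set, for $a>0$,
\begin{gather*}
G=K\cup\{y\in K^\varepsilon:\dist(y,\partial K)\le|y|^{1-a}\},\\
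v(y)=\begin{cases}u(y),&y\in G,\\ |y|^{p-a},&y\notin G,\end{cases}
\qquad f(y)=\E v(y+X)-v(y).
\end{gather*}

\begin{theorem}\label{T}
\textup{(a)} For every $x\in K$ the limit
\[
V(x)=\lim_{n\to\infty}\E[u(x+S(n));\tau_x>n]
\]
exists and is finite. Moreover, $\pr(\tau_x>n)\le C(1+|x|)^pn^{-p/2}$ for all $n\ge1$, and
\begin{equation}\label{main}
\lim_{n\to\infty}n^{p/2}\,\pr(\tau_x>n)=\varkappa V(x).
\end{equation}

\textup{(b)} $V(x)=\E[V(x+S(1));\tau_x>1]$ for all $x\in K$, and $V>0$ on $K_+$.

\textup{(c)} If $u$ is extendable and $0<a<\min(p,\delta/4)$, then for all $x\in K$
\begin{equation}\label{formula}
V(x)=v(x)-\E v(x+S(\tau_x))+\E\sum_{k=0}^{\tau_x-1}f(x+S(k)),
\end{equation}
and both expectations converge absolutely.
\end{theorem}

This contains \cite[Theorem 1]{DW15}, where \eqref{main} is written as $\pr(\tau_x>n)\sim\varkappa V(x)n^{-p/2}$. That theorem assumes in addition that $K$ is convex or $C^2$, and it requires extendability throughout. The other limit theorems of \cite{DW15} and the weaker moment condition of \cite{DW24} are not considered here.

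\subsection{Description of the method}
Consider the two killed semigroups
\[
Q_n\phi(y)=\E[\phi(y+S(n));\tau_y>n],\qquad
P_t\phi(y)=\E[\phi(y+B(t));\tb_y>t].
\]
Note that $P_t\phi=0$ outside $K$. In $\pr(\tau_x>N)=Q_N1(x)$ we keep the first $m$ steps of the walk and replace the rest by Brownian motion, one dyadic time interval after another. After multiplication by $N^{p/2}$, the cost of the interval $[n,2n]$ is a negative power of $n$ times, essentially, $\max_{k\le N}k^{p/2}\pr(\tau_x>k)$. For large $m$ the total error is thus a small fraction of the quantity being estimated, and it can be absorbed. This gives the sharp upper bound. Letting $N\to\infty$ and then $m\to\infty$ in the same inequality gives both the existence of $V$ and \eqref{main}.

Besides \eqref{BS}, we use Donsker's theorem, without any rate, and two textbook inequalities. The first is the Burkholder--Rosenthal inequality \cite[Theorem 21.1]{Bur}: for every bounded stopping time $T$,
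\begin{equation}\label{BR}
\E\max_{k\le T}|S(k)|^\alpha\le C\bigl(\E T^{\alpha/2}+\E|X|^\alpha\,\E T\bigr)\le C\,\E T^{\alpha/2}.
\end{equation}
The second is the interior estimate for the heat equation \cite[Section 2.3.3]{Ev}: if $\partial_tH=\frac12\Delta H$ in a neighbourhood of $U=[t-s^2,t]\times\overline{\ball(y,s)}$, then
\begin{equation}\label{interior}
|D^jH(t,y)|\le C_j\,s^{-j}\sup_U|H|.
\end{equation}

Several ideas come from earlier work. Replacing steps by Gaussian ones through Taylor's formula is Lindeberg's method \cite{Lin}. Killed walks were compared with the Dirichlet heat equation in cones and Lipschitz domains by Varopoulos \cite{V99,V01}. Shifts into the cone by slightly less than $\sqrt n$ appear in \cite{DW15,DW19}, and an iteration over growing time scales is used to construct $V$ in \cite{DW10,DW19}. Lemma~\ref{taylor} is a version of \cite[Lemma 8]{DW15}, and Section~\ref{sec.V} follows the outline of \cite[Lemmas 8, 9, 12 and 13]{DW15}. What appears to be new is the self-bounding inequality of Lemma~\ref{key}, which replaces both stages of the earlier proofs.

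\section{Preliminary estimates}
Put $\rho(y)=\dist(y,\rd\setminus K)$ and $e=2x_0/\dist(x_0+K,\partial K)$. Then $e\in K$ and, by scaling,
\begin{equation}\label{star}
K+\ball(se,2s)\subset K\qquad\text{for all }s>0.
\end{equation}

\begin{lemma}\label{bm}
There is $\beta\in(0,1/2]$ such that, for all $y\in K$ and $t>0$,
\[
P_t1(y)\le C\bigl(|y|/\sqrt t\bigr)^p
\qquad\text{and}\qquad
P_t1(y)\le C\bigl(\rho(y)/\sqrt t\bigr)^{2\beta}.
\]
\end{lemma}

\begin{proof}
Take $s=|y|$. By \eqref{star}, the translation by $se-y$ maps $K$ into itself. Hence $P_t1(y)\le P_t1(se)=P_{t/s^2}1(e)$, and the first bound follows from \eqref{BS} at the point $e$.

Next, $\Gamma=\bigcup_{s>0}\ball(se,2s)$ is a convex circular cone. The circular cone $K'=\rd\setminus(-\overline\Gamma)$ contains $e$ and satisfies \eqref{star}. So the first bound holds for $K'$, with its own exponent $p'>0$. Choose $z\notin K$ with $|y-z|=\rho(y)$. By \eqref{star} the open set $K$ does not meet $z-\Gamma$, and so $K\subset z+K'$. Therefore $P_t1(y)\le C(\rho(y)/\sqrt t)^{p'}$. Since $P_t1\le1$, we may take $2\beta=\min(p',1)$.
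\end{proof}

At time scale $n$ we measure functions against the weight
\[
w_n(y)=(\sqrt n+|y|)^p.
\]

\begin{lemma}\label{heat}
Let $w=w_n$ or $w\equiv1$. Let $\phi$ be measurable with $|\phi|\le w$, and put $H(t,y)=P_t\phi(y)$. Then, for $t\in[n,2n]$, $0<r\le\sqrt n$ and $y\in\rd$,
\begin{align}
|H(t,y)|&\le Cw(y),\label{H0}\\
|D^jH(t,y)|&\le Cw(y)\,r^{-j}\qquad\text{if }\rho(y)\ge r,\ 1\le j\le4,\label{H1}\\
|H(t,y+re)-H(t,y)|&\le Cw(y)\,(r/\sqrt n)^\beta.\label{H2}
\end{align}
\end{lemma}

\begin{proof}
By Brownian scaling we may assume that $n=1$. Put $\bar\rho=\min(\rho,1)$. For $t\in[1/2,2]$, the Cauchy--Schwarz inequality and Lemma~\ref{bm} give
\begin{equation}\label{decay}
|H(t,y)|\le\bigl(\E w^2(y+B(t))\bigr)^{1/2}\bigl(P_t1(y)\bigr)^{1/2}\le Cw(y)\bar\rho(y)^\beta .
\end{equation}
This proves \eqref{H0}. The function $H$ solves the heat equation in $(0,\infty)\times K$. Hence \eqref{interior} with $s=\bar\rho(y)/2$ yields
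\begin{equation}\label{grad}
|D^jH(t,y)|\le Cw(y)\bar\rho(y)^{\beta-j},\qquad y\in K,\ t\in[1,2],\ 1\le j\le4,
\end{equation}
which implies \eqref{H1}.

If $y\notin K$, then $H(t,y)=0$ and $\rho(y+re)\le r|e|$, so \eqref{H2} follows from \eqref{decay}. If $y\in K$, then $\bar\rho(y+se)\ge s$ for $0<s\le1$, by \eqref{star}. So by \eqref{grad} the left side of \eqref{H2} is at most $Cw(y)\int_0^rs^{\beta-1}ds\le Cw(y)r^\beta$.
\end{proof}

\begin{lemma}\label{taylor}
Let $r\ge1$, and let $F$ be measurable on $\rd$ and $C^3$ in $\ball(y,r)$. Suppose that $|D^jF|\le Ar^{-j}$ in $\ball(y,r)$ for $j=1,2,3$, and that $|F(y+z)|\le A(1+|z|/r)^\alpha$ for all $z\in\rd$. Then
\[
\bigl|\E F(y+X)-F(y)-\tfrac12\Delta F(y)\bigr|\le CAr^{-2-\delta}.
\]
\end{lemma}

\begin{proof}
Let $\pi(z)$ be the second order Taylor polynomial of $F(y+z)$ at $z=0$. The normalization gives $\E\pi(X)=F(y)+\frac12\Delta F(y)$. The difference $|F(y+z)-\pi(z)|$ is at most $CA(|z|/r)^3$ for $|z|<r$, and at most $CA(|z|/r)^\alpha$ for $|z|\ge r$. In both cases it is at most $CAr^{-2-\delta}(|z|^{2+\delta}+|z|^\alpha)$. Put $z=X$ and take expectations.
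\end{proof}

\section{Comparison with Brownian motion}
The first lemma handles one dyadic interval.

\begin{lemma}\label{block}
There is $\eta>0$ such that, for all $n\ge1$ and all measurable $\phi$ with $|\phi|\le w_n$,
\[
|Q_nP_n\phi-P_{2n}\phi|\le Cn^{-\eta}w_n\qquad\text{on }K.
\]
\end{lemma}

\begin{proof}
Fix $y\in K$ and $r\in[1,\sqrt n]$. Write $Z_k=y+S(k)$ and $T=\tau_y\wedge n$. By \eqref{BR} for the constant time $n$, and because $p\le\alpha$,
\begin{equation}\label{wmax}
\E\max_{k\le n}w_n(Z_k)\le Cw_n(y).
\end{equation}
Let $H(t,z)=P_t\phi(z)$. Since $H$ vanishes outside $K$,
\[
Q_nP_n\phi(y)-P_{2n}\phi(y)=\E H(2n-T,Z_T)-H(2n,y).
\]
Put $F_k(z)=H(2n-k,z+re)$. By \eqref{H2} and \eqref{wmax}, the right side differs by at most $Cw_n(y)(r/\sqrt n)^\beta$ from
\[
\E F_T(Z_T)-F_0(y)=\sum_{k=0}^{n-1}\E[g_k(Z_k);\tau_y>k],
\]
where $g_k(z)=\E F_{k+1}(z+X)-F_k(z)$.

Let $z\in K$ and $k<n$. By \eqref{star}, $\rho\ge r$ on $\ball(z+re,r)$. Also $w_n(z+re+\xi)\le Cw_n(z)(1+|\xi|/r)^\alpha$ for all $\xi$. By \eqref{H0} and \eqref{H1}, Lemma~\ref{taylor} therefore applies to $F_{k+1}$ at $z$ with $A=Cw_n(z)$:
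\[
\E F_{k+1}(z+X)=F_{k+1}(z)+\tfrac12\Delta F_{k+1}(z)+O\bigl(w_n(z)r^{-2-\delta}\bigr).
\]
On the other hand, $\partial_tH=\frac12\Delta H$ and $\partial_t^2H=\frac14\Delta^2H$. So Taylor's formula in time and \eqref{H1} give
\[
F_k(z)=F_{k+1}(z)+\tfrac12\Delta F_{k+1}(z)+O\bigl(w_n(z)r^{-4}\bigr).
\]
Thus $|g_k|\le Cr^{-2-\delta}w_n$ on $K$. Using \eqref{wmax} again, we get
\[
|Q_nP_n\phi(y)-P_{2n}\phi(y)|\le Cw_n(y)\bigl((r/\sqrt n)^\beta+nr^{-2-\delta}\bigr).
\]
The choice $r=n^{2/(4+\delta)}$ proves the lemma with $\eta=\beta\delta/(8+2\delta)$.
\end{proof}

On the last interval no rate of convergence is needed.

\begin{lemma}\label{last}
$\omega_n:=\sup_{y\in K}|Q_n1(y)-P_n1(y)|\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Fix $h\in(0,1)$ and put $r=h\sqrt n$. By Donsker's theorem and the Skorokhod representation, for large $n$ we can realize $S$ and $B$ so that $\sup_{t\le n}|S(\lfloor t\rfloor)-B(t)|\le r$ with probability at least $1-h$. On this event, \eqref{star} shows that $\tb_{y-re}>n$ implies $\tau_y>n$, and that $\tau_y>n$ implies $\tb_{y+re}>n$. Hence
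\[
P_n1(y-re)-h\le Q_n1(y)\le P_n1(y+re)+h,\qquad y\in K.
\]
Now \eqref{H2} with $w\equiv1$ gives $\omega_n\le h+Ch^\beta$ for all large $n$.
\end{proof}

\section{Asymptotics for $\pr(\tau_x>n)$}
For $x\in K$ define the finite, nondecreasing sequence
\[
b_n=b_n(x)=(1+|x|)^p+\max_{1\le k\le n}k^{p/2}\,\pr(\tau_x>k).
\]

\begin{lemma}\label{moment}
For all $x\in K$ and $n\ge1$ we have $Q_nw_n(x)\le Cb_n\log(2n)$.
\end{lemma}

\begin{proof}
By \eqref{BR}, the definition of $b_n$ and the inequality $\alpha\ge p$,
\begin{equation}\label{stopped}
\begin{split}
\E\max_{k\le\tau_x\wedge n}|S(k)|^\alpha
&\le C+C\sum_{k=1}^{n}k^{\alpha/2-1}\pr(\tau_x>k)\\
&\le Cb_n\,n^{(\alpha-p)/2}\log(2n).
\end{split}
\end{equation}
It remains to integrate over $\{\tau_x>n\}$ the elementary bound
\[
w_n(x+S(n))\le C\bigl(|x|^p+n^{p/2}+n^{(p-\alpha)/2}|S(n)|^\alpha\bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{key}
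There is a sequence $\theta_m\to0$ such that, for all $x\in K$, $m\ge1$ and $N\ge2m$,
\begin{equation}\label{keyineq}
N^{p/2}\bigl|\pr(\tau_x>N)-Q_mP_{N-m}1(x)\bigr|\le\theta_m\,b_N(x).
\end{equation}
\end{lemma}

\begin{proof}
Choose $J\ge0$ so that $\ell=2^Jm$ lies in $(N/4,N/2]$, and put $I=\{2^jm:0\le j<J\}$. Telescoping the functions $Q_nP_{N-n}1$ along $n=m,2m,4m,\dots,\ell,N$, we obtain
\[
Q_N1-Q_mP_{N-m}1
=Q_\ell(Q_{N-\ell}1-P_{N-\ell}1)+\sum_{n\in I}Q_n(Q_nP_n-P_{2n})P_{N-3n}1.
\]
Evaluate this at $x$ and multiply by $N^{p/2}$. The first term on the right is bounded in absolute value by
\[
N^{p/2}\omega_{N-\ell}\,\pr(\tau_x>\ell)\le2^p\,b_N\sup_{k\ge m}\omega_k.
\]
For $n\in I$ we have $N-3n\ge N/4$, so $N^{p/2}P_{N-3n}1\le Cw_n$ by Lemma~\ref{bm}. By Lemmas~\ref{block} and~\ref{moment}, the term with index $n$ is bounded by
\[
Cn^{-\eta}Q_nw_n(x)\le Cb_N\,n^{-\eta}\log(2n).
\]
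The sum of these bounds over $I$ is at most $Cb_Nm^{-\eta/2}$. So we may take $\theta_m=2^p\sup_{k\ge m}\omega_k+Cm^{-\eta/2}$, which tends to zero by Lemma~\ref{last}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}(a)]
Fix $m$. By Lemma~\ref{bm} and \eqref{BS}, the functions $N^{p/2}P_{N-m}1(y)$, $N\ge2m$, are bounded by $C|y|^p$ and converge to $\varkappa u(y)$ on $K$. Therefore $N^{p/2}Q_mP_{N-m}1(x)\le C\,\E|x+S(m)|^p$ and, by dominated convergence,
\begin{equation}\label{fixedm}
\lim_{N\to\infty}N^{p/2}Q_mP_{N-m}1(x)=\varkappa Q_mu(x).
\end{equation}

First use \eqref{keyineq} with one value of $m$ for which $\theta_m\le1/2$. It gives
\[
k^{p/2}\,\pr(\tau_x>k)\le C(1+|x|)^p+\tfrac12b_N
\]
for $2m\le k\le N$, and this bound is trivial for $k<2m$. Taking the maximum over $k\le N$ and absorbing $\frac12b_N$, we get
\begin{equation}\label{upper}
b_N(x)\le C(1+|x|)^p,\qquad N\ge1.
\end{equation}
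This is the upper bound in the theorem.

Now let $m$ be arbitrary. By \eqref{keyineq}, \eqref{fixedm} and \eqref{upper}, the upper and the lower limit of $N^{p/2}\pr(\tau_x>N)$ both lie within $C\theta_m(1+|x|)^p$ of $\varkappa Q_mu(x)$. As $\theta_m\to0$, these two limits coincide. Calling their common value $\varkappa V(x)$, we have \eqref{main} and
\begin{equation}\label{approx}
|V(x)-Q_mu(x)|\le C\theta_m(1+|x|)^p,\qquad x\in K,\ m\ge1.
\end{equation}
In particular, $Q_mu(x)\to V(x)$.
\end{proof}

\section{Properties of $V$}\label{sec.V}

\subsection{Harmonicity and positivity}
We prove Theorem~\ref{T}(b). Applying $Q_1$ to \eqref{approx} gives
\[
|Q_1V(x)-Q_{m+1}u(x)|\le C\theta_m(1+|x|)^p.
\]
Letting $m\to\infty$, we obtain $Q_1V=V$.

Fix $\gamma>0$. By homogeneity and compactness there is $c_\gamma>0$, independent of $R$, such that $u\ge c_\gamma|y|^p$ on $\ball(y,\gamma|y|/2)\subset K$ whenever $y\in D_{R,\gamma}$. For $R\ge1$ and such $y$, \eqref{approx} gives
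\[
|y|^{-p}V(y)\ge c_\gamma\,\pr\Bigl(\max_{k\le m}|S(k)|<\gamma R/2\Bigr)-C\theta_m.
\]
Choosing first $m$ and then $R$ large, we see that $V>0$ on $D_{R,\gamma}$. If $x\in K_+$, take $\gamma$ from the definition of $K_+$, then this $R$, and then the corresponding $n$. Since $V\ge0$,
\[
V(x)=Q_nV(x)\ge\E[V(x+S(n));\,x+S(n)\in D_{R,\gamma},\,\tau_x>n]>0.
\]

\subsection{The explicit formula}
It remains to prove Theorem~\ref{T}(c). Constants may now depend also on $x$, $a$ and $\varepsilon$. Write $Z_k=x+S(k)$, $\tau=\tau_x$ and $q=p-a>0$. We have $v=u$ on $K$ and $|v(y)|\le C(1+|y|)^p$ everywhere. Optional stopping of the martingale $v(Z_n)-\sum_{k<n}f(Z_k)$ gives
\[
Q_nu(x)=v(x)-\E[v(Z_\tau);\tau\le n]+\E\sum_{k<\tau\wedge n}f(Z_k).
\]
So \eqref{formula} follows by dominated convergence once we show that
\begin{equation}\label{integrable}
\E|v(Z_\tau)|<\infty\qquad\text{and}\qquad\E\sum_{k<\tau}|f(Z_k)|<\infty.
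\end{equation}

Let $d\ge2$ and put $M=\max_{k\le\tau}|S(k)|$. By \eqref{stopped} and \eqref{upper},
\[
\pr(M>\sqrt n)\le\pr(\tau>n)+n^{-\alpha/2}\,\E\max_{k\le\tau\wedge n}|S(k)|^\alpha\le Cn^{-p/2}\log(2n).
\]
Hence $\E M^q<\infty$. The extension of $u$ is homogeneous and smooth on $K^{4\varepsilon}$, and it vanishes on $\partial K$. So on $K^\varepsilon$ we have $|D^ju(y)|\le C|y|^{p-j}$ for $j\le3$, and $|u(y)|\le C|y|^{p-1}\dist(y,\partial K)$. The last bound shows that $|v(y)|\le C|y|^q$ outside $K$. This proves the first half of \eqref{integrable}.

Let $y\in K$ with $|y|$ large, and put $r=|y|^{1-a}/2$. Then $\ball(y,r)\subset K^\varepsilon$, and every $z\in\ball(y,r)\setminus K$ satisfies $\dist(z,\partial K)\le r\le|z|^{1-a}$. Thus $v=u$ on $\ball(y,r)$, and Lemma~\ref{taylor} with $A=C|y|^p$ gives $|f(y)|\le C|y|^{p-(1-a)(2+\delta)}$. Since $a<\delta/4$ and $f$ is locally bounded, it follows that
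\[
|f(y)|\le C(1+|y|)^{q-2},\qquad y\in K.
\]
To sum this along the path, take $L\ge2$ and put $\langle y\rangle=(L^2+|y|^2)^{1/2}$ and $W(y)=\langle y\rangle^q$. Then
\[
\Delta W(y)=q\langle y\rangle^{q-4}\bigl(dL^2+(d+q-2)|y|^2\bigr)\ge q\min(2,q)\langle y\rangle^{q-2}.
\]
Lemma~\ref{taylor} applies to $W$ with $r=\langle y\rangle/2$ and $A=C\langle y\rangle^q$, where $C$ does not depend on $L$. Its error term is at most $CL^{-\delta}\langle y\rangle^{q-2}$. Fixing $L$ large, we obtain $|f(y)|\le C(\E W(y+X)-W(y))$ on $K$. Therefore, for all $n$,
\[
\E\sum_{k<\tau\wedge n}|f(Z_k)|\le C\,\E W(Z_{\tau\wedge n})\le C(1+\E M^q).
\]
This proves the second half of \eqref{integrable}.

Finally, let $d=1$. Optional stopping of $Z_n$ gives $Q_nu(x)=x+\E[|Z_\tau|;\tau\le n]$. Hence $\E|Z_\tau|<\infty$ and $V(x)=x-\E Z_\tau$, which is the form used in \cite[Section 2.4]{DW15}. Here $G=K$ and $v(y)=y+g(y)$, where $g(y)=(|y|+|y|^q)\mathbf 1\{y\le0\}$. Thus $v(Z_\tau)$ is integrable, $f(y)=\E g(y+X)\ge0$ on $K$, and $\E\sum_{k<\tau}f(Z_k)=\E g(Z_\tau)<\infty$. So \eqref{integrable} holds in this case too, and Theorem~\ref{T} is proved.\qed

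\end{document}
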